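\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm,headsep=6mm]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Gb}{\overline G}
\newcommand{\Sw}{\mathcal S}
\title[Hamiltonian cycles and groups of class two]{Hamiltonian cycles in vertex-transitive graphs with a nilpotent group of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ be a finite connected graph on at least three vertices, and suppose that a nilpotent group of class at most two acts transitively on it. We prove that $X$ has a Hamiltonian cycle. This settles the Lov\'asz conjecture for all Cayley graphs of groups with a central commutator subgroup. The earlier theorems for nilpotent groups require prime-power order or a cyclic commutator subgroup. The proof rests on a criterion that holds in every finite group $G$: a connected Cayley graph is Hamiltonian if one generator $a$ lies in the second center and has order at least seven modulo $[a,G]$. We lift a Hamiltonian cycle from $G/[a,G]$ through a tower of cyclic covers. The cycle is equipped with local switches, each of which survives in the covers until it is needed to correct a voltage. A crossing argument resolves the parity of the last cover.
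\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Lov\'asz~\cite{Lovasz} asked whether every finite connected vertex-transitive graph has a Hamiltonian path. Connected Cayley graphs on at least three vertices are conjectured to have Hamiltonian cycles. Both problems are open for nilpotent groups. The conjecture holds for groups of prime-power order~\cite{Witte}, and every nilpotent group is a direct product of such groups, but it is not known how to pass to the product~\cite[Remark~1.3]{GM}.

We solve both problems for the first nonabelian nilpotency class. A group has \emph{class at most two} if its commutator subgroup is central. All groups are finite. The Cayley graph $\Cay(G;S)$ is undirected, and joins $g$ to $gs$ for $s\in S^{\pm1}$.

\begin{theorem}\label{thm:main}
Let $X$ be a finite connected graph with at least three vertices. If $X$ has a vertex-transitive group of automorphisms of class at most two, then $X$ has a Hamiltonian cycle. In particular, every connected Cayley graph on a group of class at most two and order at least three is Hamiltonian.
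\end{theorem}

There is no restriction on the valency, on the primes dividing the order, or on the rank of the commutator subgroup. The main step concerns a single generator and does not require nilpotency. Write $[x,y]=x^{-1}y^{-1}xy$. An element $a$ lies in the \emph{second center} of $G$ if $[a,g]$ is central for every $g\in G$. For such an element put
\begin{equation}\label{eq:notation}
 A=[a,G],\qquad N=\langle a\rangle A,\qquad \Gb=G/N,\qquad \ell=|N:A|.
\end{equation}
Thus $N$ is the normal closure of $a$, and $\ell$ is the order of $a$ modulo $A$.

\begin{theorem}[A generator in the second center]\label{thm:lifting}
Let $S$ generate a finite group $G$, and let $a\in S$ lie in the second center of $G$, with $\ell\ge5$. If $\ell=6$, assume also that $\Cay(\Gb;S)$ has a Hamiltonian path. Then $\Cay(G;S)$ has a Hamiltonian cycle.
\end{theorem}

When $\ell\ne6$, nothing is assumed about the other generators or about the quotient $\Gb$, which may be any finite group.

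\subsection*{The lifting argument}
The product of the labels along a Hamiltonian cycle of $\Cay(G/A;S)$ is an element of $A$, called its voltage. The preimage of the cycle is connected exactly when the voltage generates $A$. This is the usual way to lift a cycle, and it cannot succeed unless $A$ is cyclic.

We use a series of subgroups of $A$ with cyclic quotients instead, and alter the cycle before each lift. Modulo $A$ the generator $a$ is central. The quotient graph therefore consists of $a$-cycles, which we call rows, joined by squares. A square with sides $a$ and $s$ has voltage $[a,s]$, and it lifts to a square for as long as $[a,s]$ belongs to the subgroup being factored out. A modification of the cycle supported on such squares remains available until that moment.

Two modifications suffice; see Figure~\ref{fig:switches}. Sliding a pair of rungs between two equally directed rows changes the voltage by $2[a,s]$. This handles odd $\ell$. Moving two vertices from one row's detour to another's changes it by $\pm[a,s]\pm[a,b]$, where $b$ is a fixed generator. For even $\ell$ this handles every cover but the last, whose group is generated by $[a,b]$. There we reverse one arc of the cycle to correct the parity, and show that the reversal creates a new pair of equally directed rows.

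\subsection*{Relation to earlier work}
Our starting point is Park's theorem~\cite{Park} on arc-disjoint Hamiltonian paths in two-generator Cayley digraphs. Its proof controls a return residue in a cyclic normal subgroup by leaving a few cosets free, and nilpotent groups mark the limit of that method. We keep the principle of reserving free choices, and remove the restriction to a cyclic subgroup. Our conclusions concern the underlying Hamiltonicity problem for graphs. They do not give a new packing theorem for digraphs; see Section~\ref{sec:examples}.

The closest results are the following two theorems. We use both as base cases.

\begin{theorem}[Witte~\cite{Witte}]\label{thm:witte}
Every connected Cayley graph on a group of prime-power order at least three has a Hamiltonian cycle.
\end{theorem}

\begin{theorem}[Ghaderpour--Morris~\cite{GM}]\label{thm:gm}
Every connected Cayley graph on a nilpotent group of order at least three with cyclic commutator subgroup has a Hamiltonian cycle.
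\end{theorem}

Morris~\cite{Morris} found Hamiltonian paths in all two-generator Cayley digraphs of nilpotent groups. Li and Methuku~\cite{LM} obtained long cycles in nilpotent Cayley graphs. Maghsoudi, Maru\v si\v c, and Miraftab~\cite{MMM} recently extended Theorem~\ref{thm:witte} to all vertex-transitive graphs of prime-power order.

Several ingredients are classical. Changing a voltage by local modifications is the method of Maru\v si\v c~\cite{Marusic} and of Keating and Witte~\cite{KW}. Families of cycles whose voltages differ by $2[a,s]$ occur in~\cite{KW,GM}. Joining rows along a tree is due to Batagelj and Pisanski~\cite{BP}. Descending through subgroups while retaining unused choices is the idea of~\cite{Witte}, where the choices are parallel arcs. Our passage from Cayley graphs to vertex-transitive graphs follows the strategy of~\cite{MMM}. The new points are a descent that needs no parallel arcs, a single cycle carrying switches for all factors of $A$, and the parity argument for the last cover.

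Section~\ref{sec:switches} sets up the descent. Section~\ref{sec:rows} selects the rows that will carry the switches. The two constructions and the proof of Theorem~\ref{thm:lifting} are in Section~\ref{sec:construction}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class-two}, and the last section gives examples and the remaining problems.

\section{Voltages and switches}\label{sec:switches}
Until Section~\ref{sec:class-two}, we assume the hypotheses of Theorem~\ref{thm:lifting} and use the notation~\eqref{eq:notation}. We write the central subgroup $A$ additively. The map
\[
 \lambda\colon G\longrightarrow A,\qquad \lambda(g)=[a,g],
\]
is a surjective homomorphism. It is trivial on $N$, so it is also defined on $\Gb$. Since $a^\ell$ is central, $\ell\lambda(g)=[a^\ell,g]=0$. Hence
\begin{equation}\label{eq:exponent}
 \ell A=0.
\end{equation}

\subsection{Quotient graphs}
For $B\le A$, let $X_B$ be the graph on $G/B$ with a step labelled $s$ from $gB$ to $gsB$ for every $s\in S^{\pm1}$. An edge is a step together with its reverse, and parallel edges are retained. An edge with labels $s^{\pm1}$ has \emph{type} $s$. Thus $X_0=\Cay(G;S)$, and $X_B$ covers $X_{B'}$ when $B\le B'$.

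The \emph{voltage} $\Pi(W)\in B$ of a closed walk $W$ in $X_B$ is the product of its labels. Choose coset representatives $r(g)$, and give a step the weight $r(g)\,s\,r(gs)^{-1}\in B$. Because $B$ is central, $\Pi(W)$ is the sum of the weights along $W$. It is therefore independent of the starting point and additive, and it changes sign when $W$ is reversed. If all closed walks of a connected subgraph of $X_A$ have voltage in $B$, then its preimage in $X_B$ is a disjoint union of labelled copies of it.

\begin{lemma}[Factor group lemma]\label{lem:fgl}
Let $B'\le B\le A$. If the voltage of a Hamiltonian cycle of $X_B$ generates $B/B'$, then its preimage is a Hamiltonian cycle of $X_{B'}$.
\end{lemma}
\begin{proof}
One trip around the cycle translates each fiber by the voltage, and this translation is transitive on $B/B'$.
\end{proof}

\subsection{Descent}
\begin{definition}\label{def:switch}
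Let $C$ be an oriented Hamiltonian cycle of $X_B$. A \emph{switch} in $C$ is a connected subgraph $\Gamma$ of $X_B$ together with a list of \emph{states}. A state is a pair of disjoint oriented paths in $\Gamma$, each having at least one edge, which together cover its vertices. The first paths of all states have the same initial vertex and the same terminal vertex, and so do the second paths. One state, the \emph{current} one, consists of oriented subpaths of $C$. Switches are \emph{independent} if their current states have no edge in common.
\end{definition}

Replacing the current state by another gives an oriented Hamiltonian cycle, in which all other edges keep their directions. The voltage changes by the sum of the voltages of two closed walks in $\Gamma$. Independent switches can be operated separately, and their changes add.

\begin{lemma}[Descent]\label{lem:descent}
Let $B_p\le B_{p+1}\le\dots\le B_q=A$. Let $C$ be an oriented Hamiltonian cycle of $X_A$ with independent switches, divided into families $\Sw_{p+1},\dots,\Sw_q$. Suppose that for each $i>p$:
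\begin{enumerate}
\item every closed walk in a member of $\Sw_i$ has voltage in $B_i$;
\item for every $v\in B_i$, some choice of states in $\Sw_i$ gives a total change $c$ such that $v+c$ generates $B_i/B_{i-1}$.
\end{enumerate}
Then $X_{B_p}$ has an oriented Hamiltonian cycle $C'$ with two properties. Every edge of $C'$ lies over an edge of $C$ or of a switch. Every oriented edge of $C$ outside the current states has all its lifts on $C'$.
\end{lemma}
\begin{proof}
For $i=q,q-1,\dots,p$ we construct a cycle $C_i$ in $X_{B_i}$ that has these properties with respect to the families $\Sw_j$ with $j>i$. Take $C_q=C$.

Suppose that $C_i$ is given and $i>p$. By (1), each member of $\Sw_i$ lifts to disjoint copies in $X_{B_i}$; choose one copy. By independence, all lifts of its current state lie on $C_i$. The chosen copies are therefore independent switches in $C_i$. They have the same labels as the original switches, so they produce the same changes of voltage. Apply (2) with $v=\Pi(C_i)$, and let $C_{i-1}$ be the preimage of the resulting cycle. It is Hamiltonian by Lemma~\ref{lem:fgl}.
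\end{proof}

\subsection{Ladders}
Suppose $\lambda(s)\in B$. A \emph{ladder} of type $s$ and length $r$ in $X_B$ consists of two disjoint paths $u_0\dots u_r$ and $w_0\dots w_r$ with all steps labelled $a$, together with rungs labelled $s$ from $u_h$ to $w_h$. The two paths are its \emph{rails}. Every square $u_{h-1}u_hw_hw_{h-1}$ has voltage $asa^{-1}s^{-1}=\lambda(s)$.

If both rails are subpaths of an oriented cycle, the ladder is \emph{parallel} when they are traversed in the same direction and \emph{antiparallel} otherwise. To \emph{flip} the $h$th square is to replace its two rail edges by its two rungs.

\begin{lemma}[Parallel ladders]\label{lem:ladder}
Let an oriented Hamiltonian cycle $C$ of $X_B$ contain a parallel ladder of type $s$ and length $r$. Flipping the $h$th square gives a Hamiltonian cycle $C^{(h)}$, in which one of the two arcs between the deleted edges is reversed. Moreover,
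\[
 \Pi(C^{(h)})-\Pi(C)\in\lambda(s)+2B,
\]
and $\Pi(C^{(1)}),\dots,\Pi(C^{(r)})$ is an arithmetic progression with difference $\pm2\lambda(s)$. These $r$ cycles differ only by the states of a switch on the ladder.
\end{lemma}
\begin{proof}
Reversing $C$ if necessary, assume that the rails are traversed with increasing indices. The new cycle goes from $u_{h-1}$ to $w_{h-1}$, runs backward along $C$ to $u_h$, goes to $w_h$, and continues along $C$. It is Hamiltonian.

Let $\delta_h$ be the voltage of the closed walk that follows $C$ from $u_h$ to $w_h$ and returns along the rung. Then $\delta_{h-1}-\delta_h=\lambda(s)$. Summing weights gives
\[
 \Pi(C^{(h)})=\Pi(C)-\delta_{h-1}-\delta_h
 =\Pi(C)-2\delta_0+(2h-1)\lambda(s).
\]
Within the ladder, $C^{(h)}$ consists of a path from $u_0$ to $w_0$ and a path from $u_r$ to $w_r$. The remaining oriented edges do not depend on $h$.
\end{proof}

\begin{figure}[tb]
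\centering
\begin{minipage}[b]{0.46\textwidth}
\centering
\begin{tikzpicture}[x=0.9cm,y=0.55cm,>=Stealth]
\foreach \o in {0,2.2,4.4}{
 \foreach \y in {0,...,4}{
  \draw[gray,dotted] (\o,\y)--(\o+1,\y);
  \fill (\o,\y) circle (1.2pt);
  \fill (\o+1,\y) circle (1.2pt);}}
\draw[thick,->] (0,0)--(0,4);
\draw[thick,->] (1,0)--(1,4);
\draw[thick,->] (2.2,0)--(2.2,1)--(3.2,1)--(3.2,0);
\draw[thick,->] (2.2,4)--(2.2,2)--(3.2,2)--(3.2,4);
\draw[thick,->] (4.4,0)--(4.4,2)--(5.4,2)--(5.4,0);
\draw[thick,->] (4.4,4)--(4.4,3)--(5.4,3)--(5.4,4);
\end{tikzpicture}
\par\smallskip{\small (a) A parallel ladder and two flips}
\end{minipage}\hfill
\begin{minipage}[b]{0.50\textwidth}
\centering
\begin{tikzpicture}[x=0.95cm,y=0.95cm,font=\scriptsize]
\foreach \o in {0,3.4}{
 \draw[gray,dotted] (\o,0) rectangle (\o+2,1);
 \foreach \x in {0,1,2}{
  \fill (\o+\x,0) circle (1.2pt);
  \fill (\o+\x,1) circle (1.2pt);}
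 \node[above] at (\o+0.5,1) {$b$};
 \node[above] at (\o+1.5,1) {$s$};}
\draw[thick] (0,-0.5)--(0,1.5);
\draw[thick] (2,-0.5)--(2,0)--(1,0)--(1,1)--(2,1)--(2,1.5);
\draw[thick] (3.4,-0.5)--(3.4,0)--(4.4,0)--(4.4,1)--(3.4,1)--(3.4,1.5);
\draw[thick] (5.4,-0.5)--(5.4,1.5);
\end{tikzpicture}
\par\smallskip{\small (b) The two states of a domino}
\end{minipage}
\caption{The two kinds of switch. Vertical edges have type $a$. Consecutive flips in (a) differ in voltage by $\pm2\lambda(s)$. The two states in (b) differ by $\pm\lambda(s)\pm\lambda(b)$.}\label{fig:switches}
\end{figure}

\section{Rows and a cycle of rows}\label{sec:rows}
Each coset of $N$ forms a cycle of length $\ell$ in $X_A$ with steps labelled $a$. We call it a \emph{row}, and we call the direction of $a$ \emph{upward}. We identify the rows with the vertices of $\Cay(\Gb;S)$. Since $a$ is central modulo $A$, right multiplication by a generator maps a row onto a row and preserves the upward direction.

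\subsection{Inserting rows}
Suppose that an oriented cycle contains the edge from $x$ to $xa^{\pm1}$, and is disjoint from the row of $xs$. To \emph{insert} that row at this edge, replace the edge by the path that goes to $xs$, traverses the whole new row, and returns from $xsa^{\pm1}$. The new row is traversed in the direction opposite to that of the replaced edge. Put
\begin{equation}\label{eq:d}
 d=\begin{cases}1,&\ell=6,\\2,&\ell\ne6.\end{cases}
\end{equation}

\begin{lemma}[Completion]\label{lem:completion}
Let $D$ be an oriented cycle of $X_A$ whose vertex set is a union of rows. Suppose that in each of these rows, $d$ edges of the row belonging to $D$ are designated as \emph{spare}. Then replacing some spare edges by paths turns $D$ into a Hamiltonian cycle of $X_A$.
\end{lemma}
\begin{proof}
We claim that $\Cay(\Gb;S)$ has a rooted spanning tree in which every vertex has at most $d$ children. For $\ell=6$ use the assumed Hamiltonian path. In general, the edge-connectivity of a connected vertex-transitive graph equals its valency~\cite{Mader}. Deleting a nonempty set $U$ of vertices therefore leaves at most $|U|$ components. By Win's theorem~\cite{Win}, a connected graph in which deleting any set $U$ leaves at most $|U|+2$ components has a spanning tree of maximum degree at most three. Rooting this tree at a leaf proves the claim.

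Translate the tree so that its root is a row of $D$. Take the rows outside $D$ in order of depth, and insert each at an edge of its parent. A row of $D$ has $d$ spare edges for this purpose, and an inserted row has $\ell-1\ge d$ edges available.
\end{proof}

\subsection{The cycle of rows}
Assume now that $A\ne0$ and $|\Gb|\ge4$. Choose $b\in S$ with $\lambda(b)\ne0$, and require $\lambda(b)$ to have order at least three if this is possible. Choose $s_1=b,s_2,\dots,s_q$ in $S$ so that the subgroups
\[
 B_i=\langle\lambda(s_1),\dots,\lambda(s_i)\rangle
\]
form a strictly increasing series from $B_0=0$ to $B_q=A$. Write
\[
 n_i=|B_i:B_{i-1}|,\qquad m=n_1.
\]
By~\eqref{eq:exponent}, every $n_i$ divides $\ell$.

\begin{lemma}\label{lem:cycle}
There is a labelled cycle $F=v_0v_1\dots v_{M-1}v_0$ in $\Cay(\Gb;S)$, with $M\ge3$, whose closing edge $v_{M-1}v_0$ has type $b$ and which has the following properties.
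\begin{enumerate}
\item If $\ell$ is odd, then $F$ has $q+1$ pairwise disjoint edges, of which the first $q$ have types $s_1,\dots,s_q$.
\item If $\ell$ is even, there is a set $\Sigma\subseteq\{v_1,\dots,v_{M-3}\}$ with no two consecutive members, such that $M-|\Sigma|$ is odd. For each $i\ge2$, at least $n_i-1$ members of $\Sigma$ lie between an edge of type $b$ and an edge of type $s_i$. If $m\ge6$, then in addition $v_{M-2}v_{M-1}$ has type $b$ and $v_{M-3}\notin\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $q=1$. The order of $b$ in $\Gb$ is a multiple of $m$. If this order is at least four, let $F$ be the cycle generated by $b$. Otherwise we use the fact that a connected Cayley graph on at least three vertices is $2$-connected. If the order is three, join a vertex outside the $b$-triangle to two vertices of the triangle by internally disjoint paths. This gives a cycle of length at least four with an edge of type $b$. If the order is two, then $\ell$ is even, and we take any cycle through an edge of type $b$. Property (1) follows from $M\ge4$. For (2), take $\Sigma=\varnothing$ when $M$ is odd and $\Sigma=\{v_1\}$ when $M$ is even.

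Now let $q\ge2$. We construct a word $w$ in $S^{\pm1}$ whose image under $\lambda$ traces a cycle in $A$. Repeating $w$ until its product is trivial in $\Gb$ then traces a cycle $F$, and $M$ is a multiple of the length $|w|$. The length $|w|$ will be even.

If $m=2$, then $A$ is elementary abelian with basis $\lambda(s_1),\dots,\lambda(s_q)$, and $\ell$ is even. Let $w$ trace the reflected Gray cycle of the $q$-cube, arranged so that every second edge, including the last, has type $b$. Each of the other types occurs at least twice. Take $\Sigma=\{v_1,v_3,\dots,v_{2^q-3}\}$. This set has odd size, and it meets all edges of $w$ not of type $b$ except the last such edge. Thus (2) holds.

Finally let $m\ge3$. Let $t_1,\dots,t_L$ list $n_2-1$ copies of $s_2$, then $n_3-1$ copies of $s_3$, and so on. The elements
\[
 (x,j):=x\lambda(b)+\lambda(t_1\cdots t_j)\qquad(0\le x<m,\ 0\le j\le L)
\]
are distinct and form a rectangular grid. Let $w$ begin with the zigzag
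\[
 (1,0),\ (0,0),\ (0,1),\ (1,1),\ (1,2),\ (0,2),\ (0,3),\ \dots
\]
until the second coordinate first equals $L$. It continues in straight lines to $(m-1,L)$, then to $(m-1,0)$, and then to $(1,0)$. This is a cycle of even length at least $3L+m-1$. For $1\le j\le L$, the vertex $v_{2j-1}$ lies between an edge of type $b$ and an edge of type $t_j$. The last edge has type $b$, and so does the preceding edge if $m\ge4$.

For (2), take $\Sigma=\{v_1,v_3,\dots,v_{2L-1}\}$, and add $v_{2L+1}$ if $L$ is even. The bound $M\ge3L+m-1$ shows that the largest index used is at most $M-3$, and at most $M-4$ when $m\ge6$. For (1), note that $n_2\ge3$ gives $L\ge2$ and $M\ge2L+4$. The edges
\[
 v_{M-1}v_0,\quad v_1v_2,\quad v_3v_4,\quad\dots,\quad v_{2L+1}v_{2L+2}
\]
are then pairwise disjoint and contain the required selection.
\end{proof}

\section{Construction of the Hamiltonian cycle}\label{sec:construction}
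We keep the assumptions $A\ne0$ and $|\Gb|\ge4$, and the cycle $F$ of Lemma~\ref{lem:cycle}. A lift of $F$ to $X_A$ may fail to close by an arbitrary power of $a$. Both constructions allow for this shift.

\subsection{Rows of odd length}
\begin{proposition}\label{prop:odd}
If $\ell$ is odd, then $\Cay(G;S)$ is Hamiltonian.
\end{proposition}
\begin{proof}
Take the $q+1$ disjoint edges of Lemma~\ref{lem:cycle}(1). The two rows of the last edge span a prism, whose vertices we write as $(h,\epsilon)\in\Z_\ell\times\{0,1\}$.

This prism has a Hamiltonian path from $(0,0)$ to any $(j,1)$. For even $j\in\{0,\dots,\ell-1\}$, zigzag through the pairs with first coordinates $0,\dots,j-1$ to reach $(j,0)$. Then go up to $(\ell-1,0)$, cross, and go down to $(j,1)$. Reflection gives a path to $(-j,1)$, and these values cover $\Z_\ell$ because $\ell$ is odd. Every vertex other than the two ends meets an edge of its row on the path. Hence the path has at least $(\ell-1)/2\ge2$ edges in each row.

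Traverse the other rows of $F$ in their cyclic order. Whenever a row is entered at $x$, go upward to $xa^{\ell-1}$ and cross to the next row. Close this path through the prism. We obtain a cycle covering the rows of $F$.

Consider the two rows of the selected edge of type $s_i$. They are traversed upward, one directly after the other, and their omitted edges are offset by one. They therefore contain a parallel ladder of length $\ell-3$, which leaves two further edges of the cycle in each row. Flip one square of the ladder. The reversed arc lies within these two rows, so the ladders for the other selected edges stay parallel. After doing this for every $i$, we have $q$ independent switches by Lemma~\ref{lem:ladder}. Every row of $F$ still has two edges outside the switches. Declare them spare and apply Lemma~\ref{lem:completion}.

Let $\Sw_i$ consist of the $i$th switch. Its closed walks have voltage in $\langle\lambda(s_i)\rangle\le B_i$. Modulo $B_{i-1}$, its states give $\ell-3$ consecutive terms of a progression with difference $\pm2$ in $\Z_{n_i}$. If $n_i<\ell$, then $n_i\le\ell/3\le\ell-3$, and all residues occur. If $n_i=\ell$, only three residues are missed, whereas $\pm1,\pm2$ are four distinct units. Thus Lemma~\ref{lem:descent} applies with $p=0$.
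\end{proof}

\subsection{Rows of even length}
Let $\ell$ be even. By~\eqref{eq:d}, we have $\ell\ge2d+4$. Put
\begin{equation}\label{eq:r}
 r=\ell-d-3\ge\ell/2-1.
\end{equation}
Lift the path $v_0\dots v_{M-1}$ to $X_A$, and measure heights in each of these rows from the lifted vertex. \emph{Edge $h$} of a row joins heights $h$ and $h+1$. For some $\rho$, the closing edge of $F$ joins height $h+\rho$ in $v_{M-1}$ to height $h$ in $v_0$. We write $h'=h+\rho$.

\begin{lemma}[The cycle in $X_A$]\label{lem:even-cycle}
There is an oriented Hamiltonian cycle $C$ of $X_A$ with the following properties.
\begin{enumerate}
\item It has independent switches, among them $n_i-1$ for each $i\ge2$ which consist of a square of type $b$ and a square of type $s_i$. Such a switch changes the voltage by $\pm\lambda(s_i)\pm\lambda(b)$.
\item It contains a parallel ladder of type $b$ on edges $d+2,\dots,\ell-1$ of $v_0$ and the corresponding edges of $v_{M-1}$.
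\item If $m\ge6$, it contains an antiparallel ladder $R$ of type $b$ and length $r$ on edges $(d+2)',\dots,(\ell-2)'$ of $v_{M-2}$ and $v_{M-1}$. Deleting the two rail edges of a square of $R$ splits $C$ into two paths. One contains the row $v_0$ and all switches. The other contains edge $(\ell-1)'$ of $v_{M-1}$.
\end{enumerate}
No rail edge in \textup{(2)} or \textup{(3)} belongs to a switch.
\end{lemma}
\begin{proof}
Call the rows in $\Sigma$ \emph{soft} and the other rows of $F$ \emph{full}. Successive full rows along the path $v_0\dots v_{M-1}$ form a \emph{link}. A link is \emph{direct} if its rows are adjacent on the path; otherwise one soft row lies between them. Give the links alternately the classes even and odd, beginning with even. Each link will use only row edges whose index has the parity of its class. Two links sharing a row therefore use different edges.

Start with $v_0$, oriented upward, and treat the links in order. Let $u$ be the row of the link already on the cycle, and let $w$ be the other one. If the link is direct, insert $w$ at one edge of $u$.

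If the link passes a soft row $v$, choose two indices $h,k$ in its class. Insert $w$ at edge $h$ of $u$, letting the two crossing paths pass through the vertices of $v$ at heights $h$ and $h+1$. The remaining vertices of $v$ form $\ell/2-1$ pairs at heights $j,j+1$, where $j\equiv h\pmod2$. We call these pairs \emph{dominoes}. Absorb each of them by replacing edge $j$ of $w$ with the three-edge path through the domino. The domino at $k$ could instead be absorbed at edge $k$ of $u$, which we keep on the cycle. These two possibilities are the states of a switch, as in Figure~\ref{fig:switches}(b). Changing the state adds a detour around one square and removes a detour around the other. Lemma~\ref{lem:cycle}(2) now gives (1).

We make the following particular choices. The first link uses edge $0$ if it is direct, and $\{h,k\}=\{0,2\}$ otherwise. The last link is direct. It uses edge $e'$, where $e\in\{0,1\}$ is determined by its class. If $m\ge6$, the preceding link is also direct, and it uses edge $(e+1)'$. These choices concern different links: there are at least three full rows, and at least five when $m\ge6$.

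Choose $d$ spare edges in each row of $F$ as follows.
\begin{itemize}
\item In a soft row, use the edges of the $\ell/2-2\ge d$ dominoes that do not belong to the switch.
\item In $v_0$, use $\{0,\dots,d+1\}\setminus\{0,2\}$.
\item In $v_{M-1}$, and also in $v_{M-2}$ if $m\ge6$, use $\{0',\dots,(d+1)'\}\setminus\{e',(e+1)'\}$.
\item In any other full row, use edges in the class of its outgoing link. That link occupies at most two of these $\ell/2$ edges.
\end{itemize}
Let $C$ be the Hamiltonian cycle given by Lemma~\ref{lem:completion}. All rail edges listed in (2) and (3) are still present and lie outside the switches.

Successive full rows have opposite directions, and the number of full rows is odd. Hence $v_{M-1}$ has the direction of $v_0$, while $v_{M-2}$ has the opposite direction. This proves (2) and the first assertion of (3).

For the rest of (3), consider the cycle formed by the rows $v_{M-2}$ and $v_{M-1}$ alone, joined at edge $e'$. Deleting edge $y'$ from both rows, where $d+2\le y\le\ell-2$, leaves two paths. The first covers heights $(e+1)',\dots,y'$ in both rows, and the second covers the remaining heights. Thus the first contains edge $(e+1)'$ of $v_{M-2}$, and the second contains edge $(\ell-1)'$ of $v_{M-1}$. The cycle $C$ is obtained by replacing edges of this cycle with paths. The path replacing edge $(e+1)'$ of $v_{M-2}$ contains the rows $v_0,\dots,v_{M-3}$, and these rows contain all the switches.
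\end{proof}

\begin{proposition}\label{prop:even}
If $\ell$ is even, then $\Cay(G;S)$ is Hamiltonian.
\end{proposition}
\begin{proof}
For $i\ge2$, let $\Sw_i$ consist of the $n_i-1$ switches in Lemma~\ref{lem:even-cycle}(1). Their closed walks have voltage in $\langle\lambda(b),\lambda(s_i)\rangle\le B_i$. Each changes the voltage by $\pm\lambda(s_i)$ modulo $B_{i-1}$. The subset sums of these changes are $n_i$ consecutive multiples of $\lambda(s_i)$, so they cover $B_i/B_{i-1}$. Lemma~\ref{lem:descent}, with $p=1$, gives an oriented Hamiltonian cycle $C'$ of $X_{B_1}$.

Ladders of type $b$ lift to ladders in $X_{B_1}$. All lifts of the ladder in Lemma~\ref{lem:even-cycle}(2) are parallel in $C'$, and all lifts of $R$ are antiparallel. Identify $B_1$ with $\Z_m$ by $\lambda(b)\mapsto1$. By Lemma~\ref{lem:fgl}, it remains to find a Hamiltonian cycle of $X_{B_1}$ whose voltage is a unit.

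Let $m_0$ be the odd part of $m$. It divides $\ell/2$, so~\eqref{eq:r} gives $r\ge\max\{1,m_0-1\}$. We use the following observation.

\smallskip
\noindent$(*)$ \emph{Let a Hamiltonian cycle $D$ of $X_{B_1}$ contain a parallel ladder of type $b$ and length $r$. If $m$ is odd, or if $m$ and $\Pi(D)$ are both even, then some flip of this ladder has unit voltage.}
\smallskip

Indeed, when $m_0>1$, Lemma~\ref{lem:ladder} shows that the flips attain at least $m_0-1$ residues modulo $m_0$, and hence a unit modulo $m_0$. When $m$ is even, the same lemma shows that all their voltages are odd.

By $(*)$, we may assume that $m$ is even and $\Pi(C')$ is odd. If $m_0=1$, then $C'$ itself has unit voltage. We may therefore assume $m\ge6$, so that Lemma~\ref{lem:even-cycle}(3) applies.

Fix a square $\sigma$ of $R$. Let $V_1,V_2$ be the vertex sets of the two paths obtained by deleting its rail edges from $C$. Every switch lies within one of these sets. Consequently, the edges of $C'$ between the preimages of $V_1$ and $V_2$ are exactly the lifts of the two rail edges of $\sigma$. They are grouped in pairs by the lifts of $\sigma$.

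Now flip one lift of the square on edge $\ell-1$ of $v_0$ and edge $(\ell-1)'$ of $v_{M-1}$. By Lemma~\ref{lem:ladder}, the result is a Hamiltonian cycle $D$ with even voltage. The reversed arc has one end over $V_1$ and the other over $V_2$. It therefore contains an odd number of lifted rail edges of $\sigma$, so some lift of $\sigma$ has exactly one rail edge on this arc.

Consider the lift of $R$ containing that square. Neither of its rails contains an edge deleted in the flip, so each lies wholly inside or wholly outside the reversed arc. Exactly one rail has been reversed. This ladder is therefore parallel in $D$, and $(*)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
If $A=0$, apply Lemma~\ref{lem:completion} to a single row. If $|\Gb|\le3$, then $G/A$ is generated by the central element $aA$ and one other element, so it is abelian. Moreover, $A=\lambda(\Gb)$ is cyclic. The commutator subgroup of $G$ is then cyclic and central, and Theorem~\ref{thm:gm} applies. Propositions~\ref{prop:odd} and~\ref{prop:even} cover the remaining cases.
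\end{proof}

\section{Groups of class two}\label{sec:class-two}
In a group $G$ of class at most two, every element lies in the second center. The commutator is a bilinear map from $G/G'\times G/G'$ to $G'$.

\subsection{Cayley graphs}
\begin{proposition}\label{prop:cayley}
If $S$ generates a group $G$ of class at most two and $|G|\ge3$, then $\Cay(G;S)$ is Hamiltonian.
\end{proposition}
\begin{proof}
We use induction on $|G|$. Every connected Cayley graph on a proper quotient of $G$ then has a Hamiltonian path, the quotients of order at most two being trivial cases. By Theorem~\ref{thm:witte}, we may assume that $|G|$ has at least two prime divisors. Since $G$ is nilpotent, $|G/G'|$ has the same prime divisors.

Suppose that the order of some $a\in S$ modulo $G'$ is divisible by two distinct primes. As $[a,G]\le G'$, we have $\ell\ge6$. The graph $\Cay(\Gb;S)$ has a Hamiltonian path by induction, and Theorem~\ref{thm:lifting} applies.

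Otherwise every generator has prime-power order modulo $G'$. Choose an odd prime $p$ dividing $|G|$. Let $T$ consist of the generators whose order modulo $G'$ is a power of $p$, including order one, and put $K=\langle T\rangle$. The image of $K$ in $G/G'$ is the Sylow $p$-subgroup, so $3\le|K|<|G|$. By bilinearity, every element of $S\setminus T$ centralizes $K$. In particular, $K$ is normal.

By induction, $\Cay(K;T)$ has a Hamiltonian cycle and $\Cay(G/K;S\setminus T)$ has a Hamiltonian path. Their Cartesian product is a spanning subgraph of $\Cay(G;S)$. Insert the copies of the cycle successively along the path, alternating between two different edges of the cycle. This gives a Hamiltonian cycle.
\end{proof}

\subsection{Vertex-transitive graphs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a transitive group of automorphisms of $X$ of class at most two, and identify the vertices with the left cosets of a stabilizer $H$. If $H=1$, apply Proposition~\ref{prop:cayley}. Assume $H\ne1$. The action is faithful, so $H\cap Z(G)=1$. Hence $H$ is abelian, and
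\[
 K=[H,G]
\]
is a nontrivial central subgroup acting semiregularly. The subgroup $HK$ is normal. It is proper, since otherwise $G$ would be abelian.

The quotient of $X$ by the $K$-orbits is a connected Cayley graph of $G/HK$, of order $n\ge2$. It has a Hamiltonian cycle by Proposition~\ref{prop:cayley}; for $n=2$ we traverse its edge in both directions instead. Lifting this closed walk, we find $g_0=1$ and $g_{i+1}=g_is_i$ for $0\le i<n$ with the following properties. Each $s_iH$ is adjacent to $H$, the elements $g_0,\dots,g_{n-1}$ represent the cosets of $HK$, and $g_n\in HK$.

Put $K_i=\{[h,s_i]:h\in H\}$, a subgroup of $K$. The elements $s_i$ generate $G$ modulo $HK$, and $[H,HK]=1$. Therefore
\begin{equation}\label{eq:product}
 K_0K_1\cdots K_{n-1}=K.
\end{equation}
For $z\in K$ and $h\in H$, the vertex $zg_iH$ is adjacent to $zg_ihs_iH=z[h,s_i]g_{i+1}H$. Thus the arcs
\[
 zg_iH\longrightarrow zcg_{i+1}H\qquad(z\in K,\ c\in K_i,\ 0\le i<n)
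\]
form a spanning digraph $Y$ whose arcs are edges of $X$. By~\eqref{eq:product}, every vertex is reachable from $H$ in $Y$.

The arcs with $c=1$ partition the vertices into directed cycles. Among all such partitions in $Y$, choose one with the fewest cycles. For fixed $z$ and $i$, the vertices $zcg_iH$ with $c\in K_i$ have the same $|K_i|$ out-neighbors. They lie on one cycle, since otherwise exchanging the successors of two of them would merge two cycles. Their successors are then all their out-neighbors. Hence each cycle is closed under taking out-neighbors in $Y$, and the cycle through $H$ contains every vertex.
\end{proof}

\section{Examples and further directions}\label{sec:examples}
\subsection{Examples}
For $e\ge2$ and $k\ge3$, define a group on $\Z_e^k\times\Z_e^{\binom k2}$ by
\[
 (x,z)(x',z')=\bigl(x+x',\ z+z'+(x_ix'_j)_{i<j}\bigr).
\]
Its commutator subgroup is the second factor, which is central of rank $\binom k2$. If $e$ is not a prime power, neither Theorem~\ref{thm:witte} nor Theorem~\ref{thm:gm} applies, and no Hamiltonian cycle of the abelianization has a connected preimage. Theorem~\ref{thm:main} covers every generating set of this group.

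For an example that need not be solvable, let $G=H\times K$, where $H$ is arbitrary and $K$ has class two. Suppose that $k\in K$ has order at least seven modulo $[k,K]$. By Theorem~\ref{thm:lifting}, every generating set of $G$ containing $(1,k)$ gives a Hamiltonian Cayley graph.

\subsection{Directed graphs}
Our switches traverse edges in both directions, and this cannot be avoided. The product $\vec C_3\square\vec C_4$ is an abelian Cayley digraph with no Hamiltonian cycle~\cite{TE}. The dihedral group of order eight has class two and has a generating pair with no two arc-disjoint Hamiltonian paths~\cite{Park}. We do not know whether every connected Cayley digraph on a group of class two has one directed Hamiltonian path.

\subsection{Beyond class two}
We have not settled the conjecture for nilpotent groups of higher class. Theorem~\ref{thm:lifting} applies to them when a suitable generator lies in the second center. Without such a generator, consecutive squares of a ladder have voltages that are conjugate but need not be equal. The ladder then ceases to lift before the covering group has become cyclic. An extension to all nilpotent groups by this method would require a switch whose closed walks still generate a cyclic group.

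\end{document}
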